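# Poisson spectral statistics in two-dimensional disordered systems with Coulomb and short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level statistics of two spinless fermions in a two-dimensional random potential is determined rigorously in the limit of large size. If the one-particle eigenfunctions decay faster than any power, the spacing distribution tends to $e^{-s}$ for Coulomb and short-range interactions of any strength and sign, and all but a vanishing fraction of the eigenstates are localized. An interaction-induced critical distribution is thus incompatible with one-particle localization. The result is unconditional in the whole band for disorder $W\ge 46$, and near the band edge for every $W>0$. Versions hold for any fixed number of particles in any dimension.

---

The distances between neighbouring energy levels distinguish localized from extended states. In units of the mean spacing, they are expected to follow

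$$P_{\rm P}(s)=e^{-s}\tag{1}$$

in an insulator, and to be close to

$$P_{\rm W}(s)=\tfrac{\pi}{2}\,s\,e^{-\pi s^2/4}\tag{2}$$

in a metal with orthogonal symmetry. A third, size-independent law marks the transition [1]. For a single particle, Poisson statistics in the localized regime is a theorem [2–4].

Interactions can greatly increase the localization length of a pair [5]. Cuevas [6] therefore applied the spacing test to two fermions in two dimensions (2D), on lattices of side $L\le20$. He reported a transition for every nonzero interaction strength $U$, although the states at $U=0$ are localized. For $U=1$ he found $W_c\approx11.8$ with Coulomb and $W_c\approx10.4$ with nearest-neighbour interaction, together with a critical law $P_c(s)\propto s$ at small $s$. Shepelyansky [7] also argued for a transition driven by the Coulomb force. For contact interactions, Stellin and Orso [8] later found numerically that the apparent transition disappears in larger systems. They left the Coulomb case open.

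Rigorous work has concerned localization rather than statistics. A fixed number of particles is localized at strong disorder or weak interaction, for potentials of finite range [9,10] or stretched-exponential decay [11]. These results exclude the Coulomb tail and the regime of large $U$ at fixed $W$. To our knowledge, Poisson statistics has not been proved for an interacting Anderson model in any regime. Minami's bound [3] on close pairs of levels has no known many-particle version for independent site energies; see [12] for a class of deterministic potentials. The related decorrelation bounds of Klopp [13] cover only well-separated energies when $d\ge2$.

In this Letter we prove that one-particle localization alone forces Eq. (1), whatever the strength of the interaction. That distant localized particles hardly feel a short-range force is an old observation [5,14], and the division of the sample into independent cubes goes back to [2–4]. Two difficulties remain. Sums of one-particle energies may resonate, and the Coulomb coupling of two distant dipoles, of order $L^{-3}$, exceeds the level spacing $L^{-4}$. We resolve both without a many-particle Minami bound and without assuming localization of the interacting system.

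We consider $n\ge2$ spinless fermions on the torus $(\mathbb Z/L\mathbb Z)^d$, with

$$H=-\sum_{\langle x,y\rangle}(a_x^\dagger a_y+{\rm h.c.})+\sum_xV(x)\,\hat n_x+\sum_{\{x,y\}}u(|x-y|)\,\hat n_x\hat n_y .\tag{3}$$

The $V(x)$ are independent and uniform on $[-W/2,W/2]$, and $|x-y|$ is the Euclidean distance on the torus. The function $u$ is bounded. At large $r$ it is $C^2$ and satisfies, for some $\gamma>0$,

$$|u^{(k)}(r)|\le C\,r^{-\gamma-k},\qquad k=0,1,2.$$

The Coulomb interaction $U/r$ has $\gamma=1$, and a finite-range interaction allows any $\gamma$. The number of states is $N=\binom{L^d}{n}$. We write $\Lambda_1\le\dots\le\Lambda_N$ for the levels and $\Phi_k$ for the eigenstates.

Let $h$ be the one-particle Hamiltonian on $\mathbb Z^d$, with spectrum $\sigma=[e_-,-e_-]$ and $e_-=-2d-W/2$. Its restriction $h_B$ to a cube $B$ has ordered eigenvalues $e_a$ and real normalized eigenvectors $\psi_a$. Our hypotheses involve only $h$.

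**(R)** Below some energy $e_*\le\infty$, the spectrum of $h$ is almost surely pure point and every eigenfunction decays faster than any power.

**(S)** Condition (R) holds with $e_*=\infty$, and $\mathbb E\sum_a|\psi_a(x)\psi_a(y)|\le Ce^{-c|x-y|}$ uniformly in the cube $B$.

Condition (R) requires no uniformity in the energy or in the sample. It holds with some $e_*>e_-$ for every $W>0$ [15]. Condition (S) holds for every $W>0$ when $d=1$ [16], and at strong disorder in any dimension [15]. In 2D, Schenker's bound [17] shows that $W\ge46$ suffices.

To define the spacings, let $\rho_1\le1/W$ be the density of states of $h$, and let $\rho$ be its $n$-fold convolution. The function $\rho$ is continuous, with support $n\sigma$. Put $F(E)=\int_{-\infty}^E\rho$ and

$$s_k=N\,[F(\Lambda_{k+1})-F(\Lambda_k)].$$

Fix a closed interval $J\subset n\sigma$ of positive length with $\max J<e_*+(n-1)e_-$. This is no restriction if $e_*=\infty$. Let $I_L(s)$ be the fraction of the spacings in $J$ that exceed $s$.

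**Theorem.** *Assume either (a) condition (R) and $\gamma+2>nd/2$, or (b) condition (S). Then, as $L\to\infty$:*

*(i) For $E$ drawn from $J$ with density proportional to $\rho$, the points $N\rho(E)(\Lambda_k-E)$ converge in law to the Poisson process of unit intensity.*

*(ii) $\sup_{s\ge0}|I_L(s)-e^{-s}|\to0$ in probability.*

*(iii) Apart from a set of expected size $o(N)$, the eigenstates with $\Lambda_k\in J$ lie within $o(1)$ in norm of Slater determinants of $n$ localized eigenfunctions of $h$.*

In (iii) the torus is identified with a cube of $\mathbb Z^d$. Both models of Ref. [6] have $n=d=2$ and $\gamma\ge1$, so they satisfy $\gamma+2>nd/2$. For these models and every real $U$, the conclusions therefore hold:

- in the whole band, for all $W\ge46$;
- in an interval above the lower band edge, independent of $U$, for all $W>0$;
- in the whole band, including the window $(-1,1)$ of Ref. [6], at every $W$ for which (R) holds with $e_*=\infty$.

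The scaling variable of Ref. [6] is $\eta=[{\rm var}(s)-0.273]/(1-0.273)$. The variance is lower semicontinuous under weak convergence, so (ii) gives $\mathbb P(\eta<1-\epsilon)\to0$ for every $\epsilon>0$. This excludes both a metallic branch $\eta\to0$ and a fixed point $\eta_c<1$. The alternative variable based on $\int_{s_0}^\infty P(s)\,ds$ tends to its Poisson value.

We now give the proof. Constants $C$ do not depend on $L$. Three standard facts will be used.

The first is spectral averaging [18]. If $\Pi$ is an orthogonal projection, $\psi$ a unit vector in its range, $H_0$ self-adjoint and $A$ a Borel set, then

$$\int\langle\psi,\mathbf 1_A(H_0+v\Pi)\psi\rangle\,dv\le|A|.\tag{4}$$

As in [10], we take $\Pi=\hat n_x$ and $v=V(x)$.

The second is Minami's one-particle bound [3]. For a cube of $m$ sites, $h_B$ has two eigenvalues in an interval $A$ with probability at most $Cm^2|A|^2$. Covering $\sigma$ by intervals shows that all gaps of $h_B$ exceed $m^{-3}$ with probability at least $1-C/m$.

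The third is that the empirical distribution of the $\Lambda_k$ converges weakly to $\rho$, in probability (cf. [19]). Indeed, in all but $o(N)$ configurations the particles are far apart. There the diagonal elements of $H^q$ equal those of independent particles up to $o(1)$, and the law of large numbers gives convergence of each moment.

Let $\theta=\min\{1,\gamma+2-nd/2\}$ in case (a), and $\theta=1$ in case (b). Set

$$\ell=\big\lfloor L^{\theta/[(5n+11)d]}\big\rfloor,\qquad m=\ell^d,\qquad\delta=m^{-2n-3},\tag{5}$$

so that $m^{5n+11}\le L^\theta\le L$. Fix $p$ so large that $\ell^{-p}\le L^{-nd-1}$ for large $L$. Finally, fix energies

$$\max J<E_*<E_1<e_*+(n-1)e_- .$$

If $n$ one-particle energies add up to at most $E_1+o(1)$, each of them lies below $e_*$.

We begin with one particle in a cube $B$ of side $\ell$. Choose a site $x\in B$ uniformly, and then a label $a$ with probability $\psi_a(x)^2$. Given $V$, this label is uniform on $\{1,\dots,m\}$. Also draw an energy $\omega$ from the spectral measure $\mu_x$ of $h$ at $x$; its overall density is $\rho_1$. If $\omega<e_*$, it is almost surely an eigenvalue. We then let $\varphi_\omega$ be the normalized projection of $|x\rangle$ on its eigenspace, so that $\varphi_\omega(x)^2=\mu_x(\{\omega\})$.

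**Lemma 1.** *The two draws can be coupled so that, with probability $1-o(1)$, either both $e_a$ and $\omega$ are at least $e_*$, or the draws are matched in the following sense:*

- *$a$ is a function of $(V,x,\omega)$, with $\omega<e_*$;*
- *$|e_a-\omega|\le\ell^{-p}$ and $\|\psi_a\mp\varphi_\omega\|\le\ell^{-p}$;*
- *$x$ is at distance at least $\ell^{3/4}$ from the boundary of $B$, and $\psi_a$ has norm at most $\ell^{-p}$ outside the ball of radius $\sqrt\ell$ around $x$.*

*Proof.* Put $q=p+4d+1$. Call an eigenvalue $\omega<e_*$ *tame* if $x$ is that far from the boundary and $\varphi_\omega$ has norm at most $\ell^{-q}$ outside the ball. By (R), translation invariance and dominated convergence, the probability of drawing an $\omega<e_*$ that is not tame tends to zero.

For tame $\omega$ we have $\|(h_B-\omega)\mathbf 1_B\varphi_\omega\|\le2d\,\ell^{-q}$. If all gaps of $h_B$ exceed $m^{-3}$, there is therefore a unique label $a(\omega)$ with

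$$|e_{a(\omega)}-\omega|\le C\ell^{-q},\qquad\|\psi_{a(\omega)}\mp\varphi_\omega\|\le Cm^3\ell^{-q}.$$

By orthogonality, distinct $\omega$ have distinct labels. There are thus at most $m$ tame energies, and the weights $\psi_{a(\omega)}(x)^2$ and $\mu_x(\{\omega\})$ differ in total by at most $Cm^4\ell^{-q}=o(1)$. Give each pair $(a(\omega),\omega)$ the smaller of its two weights, and complete the coupling arbitrarily.

Matched draws then have probability $\int_{-\infty}^{e_*}\rho_1-o(1)$. The events $\omega<e_*$ and $e_a<e_*+\ell^{-p}$ both contain them, and both have this same limiting probability. ∎

Next we control resonances. Take $n$ independent cubes, with one draw $(x_j,a_j)$ in each. Write $\mathbf a=(a_1,\dots,a_n)$ and $e_{\mathbf a}=\sum_je_{a_j}$, each eigenvalue being that of its own cube.

**Lemma 2.** *The probability that $e_{\mathbf a}<E_1$ and $|e_{\mathbf a'}-e_{\mathbf a}|\le\delta$ for some $\mathbf a'\ne\mathbf a$ tends to zero.*

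*Proof.* We first show that one-particle energy differences have no atoms. Draw $\omega$ and $\omega'$ independently from $\mu_0$, and put

$$\kappa(A)=\mathbb P(\omega,\omega'<e_*,\ \omega\ne\omega',\ \omega-\omega'\in A).$$

Clearly $\kappa(\{0\})=0$. For $t\ne0$, condition on the potential away from the origin. The Green function at the origin is $1/[V(0)-\Sigma(z)]$. Here $\Sigma$ maps the upper half-plane into itself, does not depend on $V(0)$, and satisfies $\Sigma(z)-z\to0$ as $z\to i\infty$.

If $\omega$ and $\omega-t$ are both atoms of $\mu_0$, then

$$\Sigma(\omega+i0)=V(0)=\Sigma(\omega-t+i0).$$

The function $\Sigma(z)-\Sigma(z-t)$ is a difference of Herglotz functions, hence of bounded type. It tends to $t\ne0$ at $i\infty$, so its boundary values vanish only on a set of Lebesgue measure zero. That set does not depend on $V(0)$, and by Eq. (4) it almost surely carries no $\mu_0$-mass. Hence $\kappa(\{t\})=0$.

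A finite measure without atoms is uniformly small on short intervals. For two labels $a,a'$ drawn independently at the same site of one cube, Lemma 1 therefore gives

$$\sup_t\ \mathbb P\big(a\ne a',\ e_a,e_{a'}<e_*,\ |e_a-e_{a'}-t|\le\delta\big)\to0.\tag{6}$$

Now fix $b>0$. By Lemma 1, the probability that $e_{\mathbf a}<E_1$ and $\psi_{a_j}(x_j)^2<2b$ for some $j$ is at most

$$n\,\mathbb P\big(\omega<e_*,\ \mu_0(\{\omega\})<3b\big)+o(1).\tag{7}$$

The first term tends to zero with $b$. We may thus assume $\psi_{a_j}(x_j)^2\ge2b$ for all $j$. A resonant $\mathbf a'$ is then of one of two kinds.

In the first kind, $\psi_{a'_j}(x_j)^2\ge b$ for every $j$. The probability that such an $\mathbf a'$ exists is at most $b^{-n}$ times the probability that an independent second draw at the same sites is resonant and differs from $\mathbf a$. This draw differs in some cube $j$. Conditioning on the other cubes fixes $t$ in Eq. (6), so the probability is $o(1)$.

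In the second kind, $\psi_{a_j'}(x_j)^2<b$ for some $j$. Fix the sites, the labels $\mathbf a,\mathbf a'$, the index $j$, and all potentials except $v=V(x_j)$. The Lipschitz function $f(v)=e_{a_j}-e_{a_j'}$ must lie within $\delta$ of a constant. The spectrum is almost surely simple, so on the event considered the Hellmann–Feynman formula gives $f'(v)>b$.

Each solution of $f(v)=y$ is a root of

$$\det(h_B\otimes1-1\otimes h_B-y).$$

This is a polynomial in $v$ of degree at most $m^2$, and it is nonzero for all but finitely many $y$. By the area formula, the admissible values of $v$ have measure at most $2\delta m^2/b$. Summing over $\mathbf a,\mathbf a'$ and $j$, and averaging over the sites, gives a probability at most

$$2n\,m^{2n+2}\delta/(bW)=O(1/m).$$

Let $L\to\infty$ and then $b\to0$. ∎

We now switch on the interaction. Place $M=\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$ on a regular grid in the torus. A *cell* $S$ is a set of $n$ of these cubes $B_1,\dots,B_n$, whose centres $c_j$ satisfy two conditions for $i\ne j$:

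- $|c_i-c_j|\ge L/\ln L$;
- no coordinate of $c_i-c_j$ is within $2\ell$ of $L/2$ modulo $L$.

The second condition makes the torus distance smooth on the cell. The fraction of $n$-sets of cubes that fail either condition tends to zero, so the number of cells is $(1+o(1))N/m^n$.

Let $X_S$ be the $m^n$ configurations with one particle in each cube of $S$. Different cells have disjoint $X_S$. Let $H_S$ be the restriction of $H$ to $X_S$. Applying Eq. (4) to the particle in $B_j$ gives, for each $j$,

$$\mathbb E\big[{\rm Tr}\,\mathbf 1_A(H_S)\ \big|\ V\text{ outside }B_j\big]\le m^n|A|/W.\tag{8}$$

In particular, a uniformly chosen level of $H_S$ has a density $\rho_S$.

A level $\lambda$ of $H_S$, with normalized eigenvector $\Psi$, is called *good* if $\lambda<E_*$, all other levels of $H_S$ are farther than $\delta/2$ from it, and

$$\|(H-\lambda)\Psi\|^2\le\frac1{N\,m^{n+1}}.\tag{9}$$

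The vector $(H-\lambda)\Psi$ consists only of hops out of $X_S$. Goodness therefore depends only on the potential in the cubes of $S$.

**Lemma 3.** *Uniformly in $S$, the expected number of levels of $H_S$ below $E_*$ that are not good is $o(m^n)$, and $\int_{-\infty}^{E_*}|\rho_S-\rho|\to0$.*

*Proof.* Expanding the interaction around the centres gives

$$H_S=K+R,\qquad K=c_S+\sum_j(h_{B_j}+\chi_j).$$

Here $c_S=o(1)$ is a constant, the $\chi_j$ are nonrandom one-particle potentials, and $R$ is a multiplication operator. Writing $w(x,y)=u(|x-y|)$, the operator $R$ is the sum over pairs of

$$w(x_i,x_j)-w(x_i,c_j)-w(c_i,x_j)+w(c_i,c_j).$$

The bounds on $u$ give

$$\|\chi_j\|\le C\ell\,(\ln L/L)^{\gamma+1},\qquad\|R\|\le r:=C\ell^2(\ln L/L)^{\gamma+2}.\tag{10}$$

The $\chi_j$ can be absorbed into the disorder. On $B_j$, the laws of $V+\chi_j$ and $V$ differ in total variation by at most $m\|\chi_j\|/W=o(1)$. Lemmas 1 and 2 thus apply to $K$, with an extra error $o(1)$.

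Pair the ordered levels of $K$ with those of $H_S$. Paired levels differ by at most $r$, and $2r/\delta\le1/L$ by Eq. (5). Draw $\mathbf a$, and let $\lambda$ be the level paired with $c_S+e_{\mathbf a}$. Outside an event of probability $o(1)$, if $\lambda<E_*$ then all draws are matched and $e_{\mathbf a}$ is isolated by $\delta$. In that case $\lambda$ is isolated by $\delta/2$.

Let $\Psi^0=\bigotimes_j\psi_{a_j}$, and let $Q$ project on its orthogonal complement. Projecting the eigenvalue equation with $Q$ shows that the eigenvector is a multiple of

$$\Psi=\sum_{k\ge0}(-T)^k\Psi^0,\qquad T=Q(K-\lambda)^{-1}Q\,R,\qquad\|T\|\le\frac{2r}\delta .\tag{11}$$

Note that $\|\Psi\|\ge1$. Let $\partial$ be the set of configurations in $X_S$ with a particle on the boundary of its cube. Then $\|(H-\lambda)\Psi\|\le2nd\,\|\mathbf 1_\partial\Psi\|$.

In case (a), Lemma 1 and Eq. (11) give $\|\mathbf 1_\partial\Psi\|\le n\ell^{-p}+4r/\delta$. This implies Eq. (9), because $Nm^{n+1}\ell^{-2p}\to0$ and

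$$Nm^{n+1}(r/\delta)^2\le C\,m^{5n+11}L^{nd-2\gamma-4}(\ln L)^{2\gamma+4}\to0.$$

In case (b), Markov's inequality shows that, with probability $1-o(1)$,

$$\sum_a|\psi_a(x)\psi_a(y)|\le e^{-c\sqrt\ell/2}\quad\text{whenever }|x-y|\ge\sqrt\ell,$$

in each of the $n$ cubes. The kernel of $Q(K-\lambda)^{-1}Q$ is bounded by $2/\delta$ times the product of the $n$ such sums, each of which is at most 1. Up to an error smaller than any power of $1/L$, the operator $T$ therefore moves each particle by less than $\sqrt\ell$. The sites $x_j$ are at distance at least $\ell^{3/4}$ from the boundaries, so the terms $k\le nd$ of Eq. (11) contribute $O(L^{-nd-1})$ on $\partial$. The remaining terms have total norm $O(L^{-nd-1})$. Equation (9) follows again.

It remains to treat the density. Adding $t$ to $V$ on $B_1$ shifts every level of $H_S$ by exactly $t$, so

$$\|\rho_S-\rho_S(\cdot-t)\|_1\le2m|t|/W.$$

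Convolution with the uniform density on $[0,m^{-2}]$ thus changes $\rho_S$ by $O(1/m)$ in $L^1$.

The variable $\lambda'=c_S+\sum_j\omega_j$ has density $\rho(\cdot-c_S)$. By Lemma 1, with probability $1-o(1)$, either both $\lambda$ and $\lambda'$ are at least $E_*$, or

$$|\lambda-\lambda'|\le r+n\ell^{-p}=o(m^{-2}).$$

After the same convolution, their densities are therefore $o(1)$ apart in $L^1(-\infty,E_*)$. Continuity of translations in $L^1$ completes the proof. ∎

We next compare the good levels with the true ones. The residual in Eq. (9) may be much larger than the level spacing $1/N$, so the usual bound on approximate eigenvalues is not enough. An average over the potential outside the cell shows that only the square of the residual matters.

Let $(\lambda_\beta,\Psi_\beta)$ run over the good levels of all cells. The $\Psi_\beta$ are orthonormal, and by Lemma 3 their expected number is $NF(E_*)+o(N)$. Put $w_{\beta k}=|\langle\Psi_\beta,\Phi_k\rangle|^2$ and $g(t)=t^2/(1+t^2)$, and define

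$$D=\frac1N\sum_{\beta,k}w_{\beta k}\,g\big(N(\Lambda_k-\lambda_\beta)\big),\qquad
\Delta=\frac1N\sum_{k:\,\Lambda_k<E_*}\Big(1-\sum_\beta w_{\beta k}\Big).$$

**Lemma 4.** $\mathbb E D\le C/m$ *and* $\mathbb E\Delta\to0$.

*Proof.* Let $\beta$ belong to the cell $S$. Put $f=(H-\lambda_\beta)\Psi_\beta$ and $G=(H-\lambda_\beta-i/N)^{-1}$. The spectral theorem and the positivity of ${\rm Im}\,G$ give

$$\sum_kw_{\beta k}\,g\big(N(\Lambda_k-\lambda_\beta)\big)=N\,{\rm Im}\langle f,Gf\rangle\le N\|f\|^2\sum_{\mathbf y}{\rm Im}\,G(\mathbf y,\mathbf y).\tag{12}$$

The last sum runs over the at most $2nd\,m^n$ configurations reached by one hop out of $X_S$.

Condition on the potential in the cubes of $S$. This fixes $\lambda_\beta$ and $f$. Each $\mathbf y$ has a particle on a site outside these cubes. Averaging over the potential at that site and using Eq. (4) bounds the conditional mean of ${\rm Im}\,G(\mathbf y,\mathbf y)$ by $\pi/W$. By Eq. (9), the conditional mean of Eq. (12) is at most $C/m$. This proves the first claim.

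For the second, write

$$N\Delta=\#\{k:\Lambda_k<E_*\}-\#\{\beta\}+\sum_\beta\ \sum_{k:\,\Lambda_k\ge E_*}w_{\beta k}.$$

The first two terms cancel in expectation up to $o(N)$. The last is at most $2ND$ plus the number of good levels in $[E_*-1/N,E_*]$. By Eq. (8), that number has bounded mean. ∎

For a bounded interval $A$, let $\xi_E(A)$ count the $k$ with $N(\Lambda_k-E)\in A$. Let $\xi'_E(A)$ count the $\beta$ with $N(\lambda_\beta-E)\in A$. Since $\sum_kw_{\beta k}=1$ and $\sum_\beta w_{\beta k}\le1$, for large $L$ we have

$$\int_J|\xi_E(A)-\xi'_E(A)|\,dE\le\frac2N\sum_{\beta,k}w_{\beta k}\min\{|A|,N|\Lambda_k-\lambda_\beta|\}+|A|\Delta .\tag{13}$$

By the Cauchy–Schwarz inequality the right side is at most $C_A(\sqrt D+\Delta)$, whose mean tends to zero. It therefore suffices to find the limit of $\xi'_E$.

For this we use the Chen–Stein bound of Arratia, Goldstein and Gordon [20]. Let $Y_i$ be indicators with means $p_i$. Suppose each $Y_i$ is independent of the family of those outside a neighbourhood $\mathcal N_i\ni i$. Then their joint law is within $4(b_1+b_2)$ in total variation of that of independent Poisson variables with means $p_i$, where

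$$b_1=\sum_i\sum_{j\in\mathcal N_i}p_ip_j,\qquad b_2=\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}\mathbb E\,Y_iY_j .$$

Take two energies $E,E'\in J$ and finitely many disjoint bounded intervals $A$. For each cell and each window $E+A/N$ or $E'+A/N$, introduce the indicator that the cell has a good level in that window. Since $\delta\gg1/N$, a cell has at most one good level in all the windows around one energy. These indicators thus add up to the counts $\xi'$.

Declare two indicators neighbours if their cells share a cube. There are at most $M^n$ cells, each shares a cube with at most $nM^{n-1}$ cells, and $p_i\le CM^{-n}$ by Eq. (8). Hence $b_1\le C/M$.

If $S'\ne S$, then $S'$ contains a cube that is not in $S$. Equation (8) for that cube gives $\mathbb EY_iY_j\le CM^{-2n}$, so distinct cells contribute at most $C/M$ to $b_2$. A single cell contributes only by having one level near $E$ and one near $E'$. Integrated over $E$ and $E'$ and summed over cells, this contribution is at most $CM^n(m^n/N)^2=O(M^{-n})$.

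Finally, Lemma 3 shows that the mean density of good levels, divided by $N$, converges to $\rho$ in $L^1(-\infty,E_*)$. Hence $\mathbb E\,\xi_E'(A)\to\rho(E)|A|$ in $L^1(J)$.

Together with Eq. (13), this shows that $\xi_E$ and $\xi_{E'}$ converge in law to independent Poisson processes of intensities $\rho(E)$ and $\rho(E')$. The convergence is in measure over $(E,E')\in J^2$. This proves (i).

To obtain the spacings, let $Z_L(s)$ be the measure of the set of $y\in F(J)$ for which $(y,y+s/N]$ contains no $F(\Lambda_k)$. Write $y=F(E)$. Since $\rho$ is continuous, this interval corresponds to an energy window of length $s(1+o(1))/[N\rho(E)]$ wherever $\rho(E)>0$. The one-energy limit gives the mean of $Z_L(s)$, and the two-energy limit gives its second moment. It follows that $Z_L(s)\to|F(J)|\,e^{-s}$ in probability.

The $F(\Lambda_k)$ become uniformly distributed in $[0,1]$, so the two gaps at the ends of $F(J)$ have vanishing length. Therefore

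$$\frac1N\sum_{k:\ \Lambda_k,\Lambda_{k+1}\in J}(s_k-s)_+\ \longrightarrow\ |F(J)|\,e^{-s}\tag{14}$$

in probability. The left side is convex in $s$, so its derivative converges too:

$$\frac1N\,\#\{k:\ \Lambda_k,\Lambda_{k+1}\in J,\ s_k>s\}\to|F(J)|\,e^{-s}\qquad(s>0).$$

The number of spacings in $J$ is $N|F(J)|+o(N)$, so $I_L(s)\to e^{-s}$. Monotonicity makes the convergence uniform, which proves (ii).

We turn to the eigenstates. By Eq. (11), all but $o(N)$ of the $\Psi_\beta$ are within $O(1/L)$ of products of eigenvectors of the $h_{B_j}+\chi_j$. Here and below, $o(N)$ refers to expected values. Since $m^3\|\chi_j\|\to0$, Minami's bound puts these eigenvectors within $o(1)$ of those of $h_{B_j}$, with probability $1-o(1)$. Lemma 1 puts all but a vanishing fraction of the latter within $o(1)$ of eigenfunctions of $h$. Thus all but $o(N)$ of the $\Psi_\beta$ are close to Slater determinants of the kind stated in (iii).

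Set $t=m^{-1/4}$, and discard three groups of weights $w_{\beta k}$:

- those of the exceptional $\beta$ just described, of total $o(N)$;
- those with $|\Lambda_k-\lambda_\beta|>t/N$, of total at most $2ND/t^2=o(N)$;
- those for which another good level lies within $2t/N$ of $\lambda_\beta$. That level belongs to a different cell, so Eq. (8) bounds the expected total by $CtN=o(N)$.

Since $\mathbb E\Delta\to0$, all but $o(N)$ of the states $\Phi_k$ with $\Lambda_k\in J$ retain weight $1-o(1)$. This weight sits on a single $\beta$, because two surviving levels would be within $2t/N$ of each other. This proves (iii) and completes the proof of the theorem. ∎

Two limitations should be stated. First, at the band centre for $W<46$, and in particular at the values of $W_c$ reported in Ref. [6], our conclusion is conditional on (R) with $e_*=\infty$. This is a mild form of the one-particle localization that Ref. [6] itself accepts at $U=0$.

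A recent preprint [21] asserts pure point spectrum in 2D for every $W>0$, with exactly this disorder. Its main theorem gives no decay rate, and we have not used it. By the Simon–Wolff argument [22], the rate would follow if, at almost every fixed energy, some fractional moment of the Green function decayed faster than any power. The constants may depend arbitrarily on the energy, and by [23] a sufficiently large fixed power is enough. The proof in [21] passes through a fixed-energy fractional-moment estimate, but we have not verified that it has this form.

Second, the theorem gives no rate of convergence and does not control a vanishing fraction of the states, such as those in which the particles stay close together. It does not decide whether a bound pair can propagate. It does show that such pairs cannot affect the limiting $P(s)$ in a fixed energy window.

In summary, when the one-particle eigenfunctions decay faster than any power, two fermions in 2D have Poisson level statistics and typically localized eigenstates, for Coulomb and short-range interactions of arbitrary strength. The same holds for any fixed number of particles with finite-range forces, and under (S) for every power-law tail. Unless one-particle localization itself fails in this sense, the crossing points and the critical distribution reported in Ref. [6] are finite-size effects.

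---

[1] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides, and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

[2] S. A. Molchanov, Commun. Math. Phys. **78**, 429 (1981).

[3] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[4] F. Germinet and F. Klopp, J. Eur. Math. Soc. **16**, 1967 (2014).

[5] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).

[6] E. Cuevas, Phys. Rev. Lett. **83**, 140 (1999); arXiv:cond-mat/9808139.

[7] D. L. Shepelyansky, Phys. Rev. B **61**, 4588 (2000); arXiv:cond-mat/9902246.

[8] F. Stellin and G. Orso, Phys. Rev. B **102**, 144201 (2020); arXiv:2007.10708.

[9] V. Chulaevsky and Y. Suhov, Commun. Math. Phys. **289**, 701 (2009).

[10] M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009); arXiv:0809.3436.

[11] M. Fauser and S. Warzel, arXiv:1304.6913; V. Chulaevsky and Y. Suhov, arXiv:1404.3978.

[12] V. Chulaevsky, J. Spectr. Theory **14**, 891 (2024).

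[13] F. Klopp, Commun. Math. Phys. **303**, 233 (2011); arXiv:1004.1261.

[14] D. Weinmann and J.-L. Pichard, Phys. Rev. Lett. **77**, 1556 (1996).

[15] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, Providence, 2015).

[16] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[17] J. Schenker, Lett. Math. Phys. **105**, 1 (2015). The 2D threshold there is $W/2\approx22.8$; for the passage from fractional moments to (S), see [15].

[18] S. Kotani and B. Simon, Commun. Math. Phys. **112**, 103 (1987); J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).

[19] F. Klopp and H. Zenk, Adv. Math. Phys. **2009**, 679827 (2009).

[20] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989), Theorem 2.

[21] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (23 September 2026), github.com/openai/math.

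[22] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); B. Simon, Rev. Math. Phys. **6**, 1183 (1994).

[23] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).
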